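\documentclass[english,letter,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{The Length of Algebras That Are Not Central Simple}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the length of a finite-dimensional algebra $A$ over a field $F$, which is the largest word length that a generating set may need in order to span $A$. Paz conjectured that the matrix algebra $M_n(F)$ has length $2n-2$, and the best known bound is $3n/\sqrt2-2$. In this paper, we treat the algebras that are not central simple. We show that each of them has length at most $(\dim A)/n+n-2$, where $n$ is the least dimension of a simple module over the algebraic closure. The bound is attained for every $n$ and every dimension $tn^2$ with $t\ge2$. In particular, $M_n(C)$ has length exactly $(t+1)n-2$ over $F$ whenever $C/F$ is a separable extension of degree $t\ge2$, and so does the product of $t\ge 2$ copies of $M_n(F)$ when $|F|>t$. For central simple algebras the same inequality is Paz's conjecture, which we do not settle.
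\end{abstract}
\begin{IEEEkeywords}
Length of an algebra, Paz's conjecture, Hankel matrix, generic division algebra, growth of algebras.
\end{IEEEkeywords}

\section{Introduction}

If a set $S$ generates a finite-dimensional algebra $A$, then words in $S$ of bounded length span $A$. The least such bound is the length of $S$, and its maximum over all generating sets is the length $\ell(A)$. It tells us how many products have to be formed to compute a generated algebra, and what degree a noncommutative polynomial needs in order to take prescribed values at given matrices.

The trivial estimate $\ell(A)\le\dim A-1$ is attained by commutative algebras with one generator, but it is far from the truth when all simple modules are large. Paz \cite{Paz} conjectured that $\ell(M_n(F))=2n-2$. After a series of improvements, Vorotnikov, Glebskii, Shipova and Afanasev \cite{VGSA} recently proved the linear bound
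\begin{equation}\label{eq:vgsa}
\ell(M_n(F))\le\frac{3}{\sqrt2}\,n-2 .
\end{equation}

However, $M_n(F)$ is only the first case of the problem. The next cases are the simple algebras whose center is larger than $F$, such as $M_n(\mathbb C)$ over $\mathbb R$ or $M_n(\mathbb F_{q^t})$ over $\mathbb F_q$, and their split form $M_n(F)^t$. To our knowledge, the lengths of these families have not been determined. The standard tool is the inequality $\ell(A\times A')\le\ell(A)+\ell(A')+1$ (see \cite{Markova}). Together with \eqref{eq:vgsa} it gives about $2.12\,tn$, and even Paz's conjecture would only give $t(2n-1)-1$ in this way.

In this paper, we show that for $t\ge2$ the exact answer is
\[
(t+1)n-2 .
\]
This follows from a general inequality. If every simple module of $A$ over the algebraic closure has dimension at least $n$, and $A$ is not central simple, then
\begin{equation}\label{eq:main}
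\ell(A)\le\frac{\dim A}{n}+n-2 .
\end{equation}
No semisimplicity is assumed, and the field is arbitrary.

For $A=M_n(F)$, inequality \eqref{eq:main} is Paz's conjecture. Our proof does not reach this case. There it gives the leading constant of \eqref{eq:vgsa} and nothing better.

\subsection{Related Work}

Paz \cite{Paz} proved a quadratic bound for $M_n(F)$. It was lowered to $O(n^{3/2})$ by Pappacena \cite{Pappacena} and to $O(n\log n)$ by Shitov \cite{Shitov}; see also \cite{Sprung}. The conjecture holds in the presence of a nonderogatory generator \cite{GLMS}, and for $n\le33$ \cite{VGSA}. Pappacena's theorem covers all algebras, and gives $O(tn^{3/2})$ for $M_n(F)^t$. Our lower bound is a twisted form of the extremal pair of Laffey \cite{Laffey}.

The closest work is \cite{VGSA}, and we owe the plan of the proof to it. There, a small increment of the word spaces of $M_n(F)$ produces an auxiliary action of the generators. Either this action is small and each of many steps contributes $n$ dimensions, or it has many normal words. Our Lemma~\ref{lem:cont} and its proof are an adaptation of Proposition 5.1 and Lemmas 5.2--5.3 of \cite{VGSA}, and the idea of using it at the midpoint of its range also comes from there.

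We differ in two places. We build the auxiliary action from a Hankel matrix over a division algebra, instead of from minimizing pairs of subspaces. We then count dimensions by comparing the zeros and poles of this matrix. This works in the presence of several simple modules and a radical, and it yields the exact additive constant.

The construction in Lemma~\ref{lem:real} is the classical one for Hankel matrices \cite{Fliess} and flat extensions \cite{CF}, with a rank jump as in \cite{Massey}. The irreducibility statement in Lemma~\ref{lem:simple} is due to Helton, Klep and Vol\v{c}i\v{c} \cite{HKV} in characteristic zero. We prove it in every characteristic by a parameter count of the kind used in \cite{VGSA}.

\section{Problem Formulation}

\subsection{Notation}

Algebras are associative, unital and nonzero. We write $\bar F$ for an algebraic closure of $F$, and $\otimes$ for $\otimes_F$. The product of two subspaces is the span of the products of their elements. Let $R=F\langle x_1,\dots,x_m\rangle$ be the free algebra, $R_k$ the space of polynomials of degree at most $k$, and $|w|$ the length of a word $w$. Vector spaces over division rings are left vector spaces.

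\subsection{Length and Word Spaces}

Let $A$ be a finite-dimensional $F$-algebra with a generating set $S$. Passing to a basis of its span, we may take $S=\{s_1,\dots,s_m\}$. For $g\in R$, we write $g(s)\in A$ for its value at $s_1,\dots,s_m$. Put
\[
L_k=\{g(s):g\in R_k\},\qquad L_{-1}=0,\qquad d_k=\dim L_k-\dim L_{k-1}.
\]

\begin{defn}[Length]
The \emph{length} $\ell(S)$ is the least $k$ with $L_k=A$, and $\ell(A)=\max_S\ell(S)$.
\end{defn}

\begin{defn}[Minimal degree]
The \emph{minimal degree} $n(A)$ is the least dimension over $\bar F$ of a simple $(\bar F\otimes A)$-module.
\end{defn}

If $\ell=\ell(S)$, then $d_0,\dots,d_\ell$ are positive and add up to $\dim A$. In particular $\ell<\dim A$. Extending the field to $\bar F$ changes none of the numbers $d_k$.

\section{Main Result}

Our main result is the following upper bound.

\begin{thm}\label{thm:main}
Let $A$ be a finite-dimensional $F$-algebra that is not central simple, and let $n=n(A)$. Then
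\[
\ell(A)\le\frac{\dim A}{n}+n-2 .
\]
\end{thm}

The bound is attained by matrix algebras over commutative algebras with one invertible generator.

\begin{thm}\label{thm:exact}
Let $C$ be an $F$-algebra of dimension $t\ge2$ generated by one invertible element. Then, as an $F$-algebra, $M_n(C)$ has length exactly $(t+1)n-2$.
\end{thm}

We may take for $C$ any separable field extension of degree $t$, the algebra $F[x]/(x^t)$, or $F^t$ when $|F|>t$. Thus $M_n(\mathbb C)$ has length $3n-2$ over $\mathbb R$, and the length of every non-central simple algebra over a finite field is determined.

Theorem~\ref{thm:main} can also be read as an interpolation result. Take $t\ge2$ absolutely irreducible, pairwise non-conjugate $m$-tuples of $n\times n$ matrices. They generate $M_n(F)^t$, so any prescribed values at these tuples are taken by a polynomial of degree at most $(t+1)n-2$.

Both upper bounds come from the next theorem, which holds for all algebras.

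\begin{thm}\label{thm:dim}
Let $A$ be a finite-dimensional $F$-algebra and $1\le n\le n(A)$. If a generating set has length $\ell\ge3n-2$, then
\[
\dim A\ge n(\ell+2-n).
\]
\end{thm}

In Section~\ref{sec:lin}, we show that a small increment $d_k$ gives an action of $R$ on a space of dimension less than $n$ over a division algebra. Section~\ref{sec:bounded} bounds $\dim A$ when this action has linear growth, and Section~\ref{sec:fast} does so when it grows faster. The three theorems are deduced in Section~\ref{sec:proofs}.

\section{A Linear Algebra Problem}\label{sec:lin}

Until Section~\ref{sec:proofs}, the field $F$ is algebraically closed, $n\le n(A)$, and $\ell=\ell(S)\ge3n-2$. We fix a nonzero linear form $f:A\to F$ with $f(L_{\ell-1})=0$.

\subsection{Generic Coefficients}

Fix $q>\dim A$. Let $T_0,\dots,T_m$ be $q\times q$ matrices whose entries are independent indeterminates, and let $K$ be the field that these entries generate over $F$. By Amitsur's theorem (see \cite{Rowen}), the $T_i$ generate a domain whose ring of central fractions $\Delta\subseteq M_q(K)$ is a division algebra, finite-dimensional over its center. Let $\lambda$ be a central variable, and put
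\[
P=\Delta[\lambda],\qquad D=\Delta(\lambda)\subseteq\Delta((\lambda^{-1})),\qquad
\sigma=T_0\otimes1+\sum_{i=1}^mT_i\otimes s_i .
\]
The division algebra $D$ is also finite-dimensional over its center. Degrees of its elements are degrees in $\lambda$.

Let $\mathbf A=\Delta\otimes A$. We make it a left $P$-module by letting $\lambda$ act as right multiplication by $\sigma$. This action commutes with left multiplication by $A$.

\begin{lem}[Composition factors]\label{lem:simple}
Every composition factor of the $P$-module $\mathbf A$ has dimension at least $n$ over $\Delta$.
\end{lem}
\begin{IEEEproof}
A composition series of the right $A$-module $A$ filters $\mathbf A$ by modules $\Delta\otimes V$, where $V$ is simple of some dimension $b\ge n$. We show that each $\Delta\otimes V$ is simple. Regard $s_0=1,s_1,\dots,s_m$ as $b\times b$ matrices. They generate $M_b(F)$, and so $b^2<q$. We first prove that
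\[
\Phi(T)=\det\Big(\sum_{i=0}^m s_i\otimes T_i\Big)
\]
is irreducible. Let $e=(m+1)q^2$ be the number of variables.

Identify a kernel vector with a nonzero $b\times q$ matrix $X$ satisfying $\sum_is_iXT_i^{\mathsf T}=0$. Let $U$ be the column space of $X$ and $a=\dim U$. For fixed $X$, this imposes $q\dim\sum_is_iU$ independent linear conditions on $T$. The number of conditions is $qb$ if $a=b$, and at least $q(a+1)$ if $a<b$. The matrices $X$ of rank $a$, up to scalars, depend on $a(b+q-a)-1$ parameters. Hence the tuples $T$ with a kernel vector of rank $a<b$ form a set of dimension at most
\[
e-q+a(b-a)-1\le e-2 .
\]
The pairs $(T,[X])$ with $a=b$ form an irreducible variety of dimension $e-1$. Therefore the hypersurface $\Phi=0$ is irreducible. At its general point the kernel is a line, spanned by some $X$ of rank $b$. By transposition, the left kernel there is spanned by some $Y$ of rank $b$.

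At such a point, the gradient of $\Phi$ with respect to $T_0$ is a nonzero multiple of $Y^{\mathsf T}X$, which has rank $b$. So $\Phi$ is not a proper power, and it is irreducible.

Substituting $T_0-\lambda I$ for $T_0$ and applying Gauss's lemma, we see that the characteristic polynomial of $\sum_is_i\otimes T_i\in M_{bq}(K)$ is irreducible over $K$. A proper nonzero submodule of $\Delta\otimes V$ would make this matrix conjugate under $GL_b(\Delta)$ to a block triangular matrix. This is impossible.
\end{IEEEproof}

\subsection{Hankel Ranks}

The element $\lambda-\sigma$ is invertible in $D\otimes A$, and its inverse expands as $G=\sum_{i\ge0}\lambda^{-i-1}\sigma^i$. Extend $f$ to a $D$-linear map $D\otimes A\to D$, and define
\[
\varphi(z)=f\big(z(s)G\big),\qquad z\in D\otimes R .
\]
The map $\varphi$ is left $D$-linear. Since $f(L_{\ell-1})=0$, every word $w$ satisfies
\begin{equation}\label{eq:deg}
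\deg\varphi(w)\le|w|-\ell-1 .
\end{equation}
The coefficient of $\lambda^{-\ell-1}$ in $\varphi(1)$ is $\sum_{|w|=\ell}f(w(s))\,w(T_1,\dots,T_m)$. As $q>\ell$, substituting superdiagonal matrix units shows that the words of length $\ell$ in the $T_i$ are linearly independent. Hence $\varphi(1)\neq0$.

\begin{defn}[Hankel rank]
Let $\rho(c,a)$ be the rank over $D$ of the matrix whose rows are indexed by the words $v$ with $|v|\le a$, whose columns are indexed by the words $u$ with $|u|\le c$, and whose entries are $\varphi(uv)$.
\end{defn}

The next lemma shows that a subspace cannot be nearly invariant under right multiplication unless a Hankel rank is small.

\begin{lem}[Expansion requirement]\label{lem:rank}
If $W\subseteq L_{\ell-1-c}$ and $W'\supseteq WL_1+L_a$ are subspaces of $A$, then $\dim W'-\dim W\ge\rho(c,a)$. In particular, $d_k\ge\rho(\ell-k,k)$ for $0\le k\le\ell$.
\end{lem}
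\begin{IEEEproof}
Consider the left $D$-linear map $z\mapsto\big(f(u(s)zG)\big)_{|u|\le c}$ on $D\otimes W'$. Its image contains all rows of the Hankel matrix. Its kernel contains $(D\otimes W)(\lambda-\sigma)$, which has dimension $\dim W$, because $f(L_cW)=0$. For the last statement, take $W=L_{k-1}$ and $W'=L_k$.
\end{IEEEproof}

\subsection{Small Realizations}

Suppose that $R$ acts on a $D$-space $E$ by $D$-linear maps. Given $\gamma\in E$ and a linear form $\varepsilon:E\to D$, we write
\[
E_i=DR_i\gamma,\qquad E^i=\{e\in E:\varepsilon(R_ie)=0\}.
\]

\begin{lem}[Small realization]\label{lem:real}
Suppose that $d_k<\min\{k+1,n,\ell+1-k\}$ for some $0\le k\le\ell$. Then there are integers $\mu\ge1$ and $y\ge0$ with $h:=\mu+y<n$, and $(E,\gamma,\varepsilon)$ as above with $\dim_DE=\mu$, such that the following hold for $j=\mu-1$ and $N=\ell-y$.
\begin{enumerate}
\item We have $N\ge2\mu$, and $\varphi(w)=\varepsilon(w\gamma)$ whenever $|w|\le N$.
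\item We have $\rho(j,j)=\mu$. For $0\le i\le j$, both $\dim E_i$ and $\operatorname{codim}E^i$ are at least $i+1$. In particular $E_j=E$ and $E^j=0$.
\item We have $d_i\ge\min\{i+1,h,\ell+1-i\}$ for $0\le i\le\ell$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Put $d=d_k$, so that $1\le d\le\min\{k,\ell-k,n-1\}$. We have $\rho(0,0)=1$, and $\rho(d,d)\le d$ by Lemma~\ref{lem:rank}. Let $\mu$ be the largest integer in $[1,d]$ with $\rho(\mu-1,\mu-1)\ge\mu$. Then
\begin{equation}\label{eq:diag}
\rho(i,i)\le i\qquad(\mu\le i\le d),
\end{equation}
and hence $\rho(j,j)=\rho(\mu,\mu)=\mu$.

For $z\in D\otimes R_\mu$, let $[z]$ be the function $u\mapsto\varphi(uz)$ on the words of length at most $\mu$. Let $E$ be the space of these functions. It has dimension $\mu$ and is spanned by the $[v]$ with $|v|\le j$. Each of its elements is determined by its values on the words of length at most $j$.

For $z\in D\otimes R_j$, put $x_i[z]=[x_iz]$. This is well defined, since $[x_iz](u)=[z](ux_i)$ for $|u|\le j$. Let $\gamma=[1]$ and $\varepsilon(e)=e(1)$. By induction on length, $v\gamma=[v]$ and $\varepsilon(ue)=e(u)$ for $|u|,|v|\le\mu$. Thus $E_j=E$, $E^j=0$, and $\varphi(w)=\varepsilon(w\gamma)$ for $|w|\le2\mu$.

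Let $N\le\ell$ be the largest integer such that this identity holds for $|w|\le N$. Since $2\mu\le2d\le\ell$, we get 1). Both $\gamma$ and $\varepsilon$ are nonzero. The chain $E_i$ increases strictly until it reaches $E$, and the chain $E^i$ decreases strictly until it reaches $0$. This gives 2).

For $i\le j$, Lemma~\ref{lem:rank} now gives $d_i\ge\rho(j,i)=\dim E_i\ge i+1$, and likewise $d_{\ell-i}\ge\rho(i,j)\ge i+1$. For the remaining indices it gives $d_i\ge\mu$. So we are done if $y=0$.

Assume that $y>0$. We claim that for all $c,a\ge j$,
\begin{equation}\label{eq:jump}
\rho(c,a)\ge\mu+\min\{N-2j,\;c-j,\;a-j,\;c+a-N\}.
\end{equation}
The linear map $\psi(z)=\varphi(z)-\varepsilon(z\gamma)$ vanishes on $D\otimes R_N$, but not on some word $w$ of length $N+1$. For each $i$ with
\[
\max\{j+1,N+1-a\}\le i\le\min\{N-j,c\},
\]
write $w=u_iv_i$ with $|u_i|=i$, and choose $z_i\in D\otimes R_j$ with $z_i\gamma=v_i\gamma$. For $|u|\le N-j$, we have $\varphi(u(v_i-z_i))=\psi(uv_i)$. This vanishes if $|u|<i$, and it is nonzero for $u=u_i$. So the row combinations $v_i-z_i$ are linearly independent, and they vanish on the columns with $|u|\le j$. Those columns have rank $\mu$. Counting the indices $i$ proves \eqref{eq:jump}.

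If $i=N-j$ were at most $d$, then \eqref{eq:jump} would give $\rho(i,i)\ge i+1$, contrary to \eqref{eq:diag}. Hence $N-2j>d-j$. Taking $(c,a)=(\ell-k,k)$ in \eqref{eq:jump}, we obtain
\[
d\ge\mu+\min\{d-\mu+1,\;y\}.
\]
Therefore $h=\mu+y\le d<n$ and $N-2j>y$. Finally, \eqref{eq:jump} with $(c,a)=(\ell-i,i)$ gives 3) for $j\le i\le\ell-j$.
\end{IEEEproof}

\subsection{The Linear Algebra Problem}

If the hypothesis of Lemma~\ref{lem:real} fails, then summing the $d_k$ proves Theorem~\ref{thm:dim} at once. In the next two sections we therefore keep the data of that lemma. We put
\[
k_0=N-2j=\ell+2-h-\mu ,
\]
and note that $k_0>n$. Relations of $A$ of low degree act as zero on a large part of $E$:
\begin{equation}\label{eq:rel}
g\in R_{k_0+i},\quad g(s)=0\quad\Longrightarrow\quad gE_{j-i}=0\qquad(0\le i\le j).
\end{equation}
Indeed, $\varepsilon(ugv\gamma)=\varphi(ugv)=0$ for $|u|\le j$ and $|v|\le j-i$, and $E^j=0$.

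Let $B$ be the image of $R$ in $\operatorname{End}_D(E)$. Order the words by length and then lexicographically. A word is \emph{normal} if its image in $B$ is not an $F$-linear combination of the images of smaller words. The normal words give a basis of $B$, and every factor of a normal word is normal. We say that $B$ has \emph{linear growth} if the number of normal words of length $k$ is bounded independently of $k$. Our task is now the following.

\medbreak
\emph{Show that $\dim A\ge n(\ell+2-n)$, whether or not $B$ has linear growth.}

\section{Lower Bound on Dimension for Linear Growth}\label{sec:bounded}

\subsection{Proof Intuition}

This subsection is informal and is not used later. We want the graph of $k\mapsto d_k$ to enclose as much area as a trapezoid of height $n$ with sides of slope one. Lemma~\ref{lem:real} only gives a trapezoid of height $h<n$.

If $B$ has linear growth, we may think of it as an algebra of matrices of size at most $\mu$ over a curve. The simple modules of $A$ are too large to be points of this curve. Now consider a nonsingular $\mu\times\mu$ Hankel submatrix. It has at most $\dim A$ poles. By \eqref{eq:deg}, it has a zero of order $\mu(\ell+2-\mu)$ at infinity. We will see that each of $k_0$ further steps either adds $n$ zeros or removes $n$ poles, since otherwise some simple module of $A$ would lie on the curve.

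If $B$ grows faster, it has at least $k+1$ normal words of each length $k$. By \eqref{eq:rel}, $A$ inherits this growth up to degree $k_0$. Section~\ref{sec:fast} shows that the excess then decays slowly enough to supply the missing area.

\subsection{Simple Modules and Lattices}

\begin{lem}\label{lem:small}
If $B$ has linear growth, then every finite-dimensional simple $B$-module has dimension at most $\mu$.
\end{lem}
\begin{IEEEproof}
We use the theorem of Small, Stafford and Warfield \cite{SSW}: a finitely generated algebra of Gelfand--Kirillov dimension at most one satisfies a polynomial identity, its prime radical $\mathfrak n$ is nilpotent, and its quotient by $\mathfrak n$ is noetherian.

Let $B\to M_b(F)$ be surjective, and let $\mathfrak p$ be a minimal prime contained in the kernel. By Posner's theorem, the ring of central fractions of $B/\mathfrak p$ is central simple over a field $Z$. This field has transcendence degree at most one over $F$, so the ring is $M_\pi(Z)$ for some $\pi$ by Tsen's theorem. The Amitsur--Levitzki theorem gives $b\le\pi$.

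Let $\mathfrak q$ be the intersection of the other minimal primes, of which there are finitely many. Its image in $B/\mathfrak p$ is a nonzero ideal. So some $c\in\mathfrak q$ maps to a nonzero central multiple of a nilpotent Jordan block of size $\pi$. Then $c^{\pi-1}\ne0$ and $c^\pi\in\mathfrak p\cap\mathfrak q=\mathfrak n$. Thus $c$ is a nilpotent endomorphism of $E$, which forces $c^\mu=0$. Hence $\pi\le\mu$.
\end{IEEEproof}

A \emph{lattice} is a finitely generated $P$-submodule of $E$ that spans $E$ over $D$. Any two lattices $X,Y$ contain a common lattice $Z$, and $X/Z$ and $Y/Z$ are finite-dimensional over $\Delta$. The index
\[
[X:Y]=\dim_\Delta X/Z-\dim_\Delta Y/Z
\]
does not depend on $Z$, and it is additive. For $a\ge j$, let $\Lambda_a$ be the lattice $PR_a\gamma$.

By Lemma~\ref{lem:real}, we can choose words $u_i,v_i$ of length at most $i-1$, for $1\le i\le\mu$, such that the $v_i\gamma$ form a basis of $E$ and $e\mapsto(\varepsilon(u_ie))_i$ is an isomorphism $E\to D^\mu$. We identify $E$ with $D^\mu$ in this way.

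\begin{lem}[Zero at infinity]\label{lem:index}
We have $[\Lambda_j:P^\mu]\ge\mu(\ell+2-\mu)$.
\end{lem}
\begin{IEEEproof}
For a lattice $X$, let $X_{\le r}$ be the $\Delta$-space of its elements whose $i$-th coordinate has degree at most $r+i-1$ for all $i$. If $Z\subseteq X$ are lattices, then $X_{\le r}/Z_{\le r}\cong X/Z$ for large $r$. Hence, for large $r$,
\[
[\Lambda_j:P^\mu]=\dim_\Delta(\Lambda_j)_{\le r}-\dim_\Delta(P^\mu)_{\le r}.
\]
The last dimension is $\sum_i(r+i)$. By \eqref{eq:deg}, the $i'$-th coordinate of $v_i\gamma$ has degree at most $i+i'-\ell-3$. So $(\Lambda_j)_{\le r}$ contains every $\sum_ic_iv_i\gamma$ with $c_i\in P$ and $\deg c_i\le r+\ell+2-i$. The index is therefore at least $\sum_{i=1}^\mu(\ell+3-2i)=\mu(\ell+2-\mu)$.
\end{IEEEproof}

\subsection{Counting the Poles}

\begin{thm}\label{thm:linear}
If $B$ has linear growth, then
\[
\dim A\ge\mu(\ell+2-\mu)+nk_0>n(\ell+2-n).
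\]
\end{thm}
\begin{IEEEproof}
Let $z\mapsto\bar z$ be the $P$-linear map $P\otimes R\to\mathbf A$ extending $g\mapsto g(s)$. Define the $P$-submodules
\[
\mathbf A^c=\{z\in\mathbf A: f(u(s)z\sigma^i)=0\text{ for all }|u|\le c,\ i\ge0\}.
\]
For $z\in P\otimes R$, the difference $z(s)-\bar z$ lies in $(P\otimes A)(\lambda-\sigma)$. Therefore $\varphi(uz)$ is congruent to $\sum_i\lambda^{-i-1}f(u(s)\bar z\sigma^i)$ modulo $P$, and
\begin{equation}\label{eq:polar}
\bar z\in\mathbf A^c\iff\varphi(uz)\in P\text{ for all }|u|\le c .
\end{equation}
In particular, if $z\in P\otimes R_{N-j}$ and $\bar z\in\mathbf A^j$, then $z\gamma\in P^\mu$. So $\Lambda_{N-j}/(\Lambda_{N-j}\cap P^\mu)$ is a subquotient of $\mathbf A/\mathbf A^j$, which gives
\begin{equation}\label{eq:poles}
[\Lambda_{N-j}:P^\mu]\le\dim A-\dim_\Delta\mathbf A^j .
\end{equation}

Let $c\ge j$ be the least integer with $\mathbf A^c=\mathbf A^{c+1}$. By Lemma~\ref{lem:simple},
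\begin{equation}\label{eq:gain1}
\dim_\Delta\mathbf A^j\ge n(c-j).
\end{equation}
The equality $\mathbf A^c=\mathbf A^{c+1}$ means that $\mathbf A^c$ is stable under left multiplication by $A$. It does not contain $1$, since $f(\sigma^\ell)\ne0$. We claim that
\begin{equation}\label{eq:gain2}
\dim_\Delta\Lambda_{a+1}/\Lambda_a\ge n\qquad(j\le a<N-c).
\end{equation}

Suppose that this fails for some $a$. If $z\in P\otimes R_{a+1}$ and $z\gamma=0$, then $\varphi(uz)=\varepsilon(uz\gamma)=0$ for $|u|\le c$, and so $\bar z\in\mathbf A^c$ by \eqref{eq:polar}. We thus have a $P$-linear map
\[
\theta:\Lambda_{a+1}\to\mathbf A/\mathbf A^c,\qquad\theta(z\gamma)=\bar z+\mathbf A^c .
\]
It satisfies $\theta(x_ie)=s_i\theta(e)$ for $e\in\Lambda_a$. Define $X_0=\Lambda_a$ and
\[
X_{r+1}=\{e\in\Lambda_a:x_ie\in X_r\text{ for all }i\}.
\]
The map $e\mapsto(x_ie)_i$ embeds $\Lambda_a/X_{r+1}$ in $(\Lambda_{a+1}/X_r)^m$. By induction, each $\Lambda_a/X_r$ has finite length, and all its composition factors have dimension less than $n$. Its quotient $\theta(\Lambda_a)/\theta(X_r)$ is a subquotient of $\mathbf A$, so it is zero by Lemma~\ref{lem:simple}.

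Now let $g\in R_r$ vanish in $B$. Choose $e\in X_r$ with $\theta(e)=\theta(\gamma)=1+\mathbf A^c$. Then $g(s)\theta(e)=\theta(ge)=0$, that is, $g(s)\in\mathbf A^c$. Hence the kernel of $R\to B$ maps onto a proper ideal of $A$, and $A$ and $B$ have a common simple module. Its dimension is at least $n>\mu$, contrary to Lemma~\ref{lem:small}. This proves \eqref{eq:gain2}.

By \eqref{eq:gain2}, $[\Lambda_{N-j}:\Lambda_j]\ge n(N-c-j)$. Combining this with Lemma~\ref{lem:index}, \eqref{eq:poles} and \eqref{eq:gain1} gives the first inequality of the theorem. For the second,
\[
\mu(\ell+2-\mu)+nk_0-n(\ell+2-n)=\mu(\ell+2-\mu-n)+n(n-h)>0 .
\]
\end{IEEEproof}

\section{Lower Bound on Dimension for Faster Growth}\label{sec:fast}

In this section, $B$ does not have linear growth. We use Bergman's gap lemma \cite[Lemma 2.4]{KL}: if a set of words over a finite alphabet is closed under taking factors and contains at most $k$ words of length $k$ for some $k\ge1$, then it contains boundedly many words of each length.

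Fix $r\ge0$, and consider the words $w$ such that $vw$ is normal for some word $v$ of length $r$. This set is closed under taking factors. If it had boundedly many words of each length, then so would the set of normal words. Hence
\begin{equation}\label{eq:ext}
\#\{w:|w|=k,\ vw\text{ is normal for some }v\text{ with }|v|=r\}\ge k+1\qquad(k\ge1).
\end{equation}
By \eqref{eq:rel}, all relations of $A$ of degree at most $k_0$ hold in $B$. So the case $r=0$ gives
\begin{equation}\label{eq:slope}
d_k\ge k+1\qquad(k\le k_0).
\end{equation}

To go beyond $k_0$, we need the noncommutative rank formula (see \cite{FR,IQS}, or \cite[Theorem 2.2]{VGSA}). Let $\mathcal B$ be a space of linear maps $U\to W$ between finite-dimensional spaces over an infinite field, and let
\[
\delta(\mathcal B)=\max_{Z\subseteq U}(\dim Z-\dim\mathcal BZ).
\]
The formula says that, for all large $M$, some $M\times M$ matrix with entries in $\mathcal B$ has a kernel of dimension $M\delta(\mathcal B)$ on $U^M$.

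The following lemma is the form of \cite[Proposition 5.1]{VGSA} that we need.

\begin{lem}[Slow decay]\label{lem:cont}
If $p,r\ge1$ and $p+r=j$, then
\[
r\,(k_0+1-d_{k_0+p})\le\sum_{i=1}^p(d_{k_0+i}-\mu).
\]
\end{lem}
\begin{IEEEproof}
We first find $M$ and an $M\times M$ matrix $Q$ with entries in $R_p$ such that
\begin{align}
E_p^{\oplus M}+QE_r^{\oplus M}&=E^{\oplus M},\label{eq:Q1}\\
\dim\{\eta\in L_{k_0+r}^{\oplus M}:\eta\,Q(s)\in L_{k_0+p}^{\oplus M}\}&\le M(\dim L_{k_0+p}-\mu p).\label{eq:Q2}
\end{align}
Here $Q$ acts on columns in \eqref{eq:Q1} and on rows in \eqref{eq:Q2}.

For \eqref{eq:Q1}, apply the rank formula over the center of $D$ to the span of the maps $E_r\to E/E_p$ induced by $R_p$. The subspaces $Z$ attaining $\delta(\mathcal B)$ are closed under sums, and are permuted by the nonzero elements of $D$. So the largest of them is a $D$-subspace. It is therefore enough to check, for $D$-subspaces $Z\subseteq E_r$, that
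\[
\dim(R_pZ+E_p)-\dim Z\ge\mu-\dim E_r .
\]
This is clear if $R_pZ+E_p=E$. Otherwise, the spaces $R_i(Z+D\gamma)$ increase strictly for $0\le i\le p$, because $\gamma$ generates $E$. The left side is then at least $p$, while $\mu-\dim E_r\le\mu-r-1=p$.

For \eqref{eq:Q2}, apply the rank formula to the maps $L_{k_0+r}\to A/L_{k_0+p}$ given by right multiplication by $L_p$. For $Z\subseteq L_{k_0+r}$, put $W_i=ZL_i+L_{k_0+i}$. For $0\le i<p$, we have $W_{i+1}=W_iL_1\supseteq L_j$ and
\[
W_i\subseteq L_{k_0+j-1}\subseteq L_{\ell-1-j}.
\]
Lemma~\ref{lem:rank} gives $\dim W_{i+1}-\dim W_i\ge\rho(j,j)=\mu$. Hence $\dim W_p-\dim Z\ge\mu p$, which says that $\delta(\mathcal B)\le\dim L_{k_0+p}-\mu p$.

For large $M$, each of the two conditions is thus implied by the nonvanishing of a nonzero polynomial in the coefficients of $Q$. Since $F$ is infinite, one $Q$ with coefficients in $F$ satisfies both.

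Let $\mathcal Y$ be the space of rows $Y\in R_{k_0+r}^{\oplus M}$ for which there is a row $Z\in R_{k_0+p}^{\oplus M}$ with
\begin{equation}\label{eq:adm}
(YQ-Z)(s)=0,\qquad(YQ-Z)E_r^{\oplus M}=0 .
\end{equation}
It contains $R_{k_0}^{\oplus M}$. Let $\mathcal Y'$ be the subspace on which $(YQ)(s)\in L_{k_0+p-1}^{\oplus M}$. Its codimension in $\mathcal Y$ is at most $Md_{k_0+p}$. We need two properties.

(a) \emph{If $Y\in\mathcal Y$ and $Y(s)=0$, then $Y$ vanishes in $B^{\oplus M}$.} Indeed, $Z(s)=0$ as well. By \eqref{eq:rel}, $Y$ kills $E_p^{\oplus M}$ and $Z$ kills $E_r^{\oplus M}$. So $Y$ also kills $QE_r^{\oplus M}$, and \eqref{eq:Q1} applies.

(b) \emph{If $Y\in\mathcal Y'$ has degree less than $k_0+r$, then $x_iY\in\mathcal Y$ for all $i$.} Indeed, choose $Z'$ of degree less than $k_0+p$ with $Z'(s)=Z(s)$. By \eqref{eq:rel}, $Z'$ can replace $Z$ in \eqref{eq:adm}. Now multiply \eqref{eq:adm} on the left by $x_i$.

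Order the monomials $(w,\nu)$ of $R^{\oplus M}$ first by the word $w$ and then by the position $\nu$. Call a monomial \emph{bad} if it is the leading monomial of an element of $\mathcal Y$, but of no element of $\mathcal Y'$. There are at most $Md_{k_0+p}$ bad monomials.

By \eqref{eq:ext}, there are $k_0+1$ normal words of length $k_0+r$ with distinct suffixes of length $k_0$. For each of these words and each position $\nu$, form the chain $(w_0,\nu),\dots,(w_r,\nu)$, where $w_i$ is the suffix of length $k_0+i$. The chains are disjoint, so at least $M(k_0+1-d_{k_0+p})$ of them contain no bad monomial. The first member of each chain is a leading monomial of $\mathcal Y$. By (b), so are all members of a chain with no bad monomial.

We obtain at least $rM(k_0+1-d_{k_0+p})$ rows in $\mathcal Y$ with distinct leading monomials, whose words are normal and longer than $k_0$. Their images in $B^{\oplus M}$ are linearly independent modulo the image of $R_{k_0}^{\oplus M}$. By (a), their values at $s$ are linearly independent modulo $L_{k_0}^{\oplus M}$. These values, and all of $L_{k_0}^{\oplus M}$, lie in the space in \eqref{eq:Q2}. Therefore
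\[
\dim L_{k_0}+r(k_0+1-d_{k_0+p})\le\dim L_{k_0+p}-\mu p ,
\]
which is the claim.
\end{IEEEproof}

\begin{thm}\label{thm:fast}
If $B$ does not have linear growth, then $\dim A\ge n(\ell+2-n)$.
\end{thm}
\begin{IEEEproof}
Put $\alpha=n-h\ge1$ and $\kappa=\ell+2-3n\ge0$. Let
\[
\beta=k_0+1-h=3\alpha+\kappa+y+1,\qquad U_p=\sum_{i=1}^p(d_{k_0+i}-\mu).
\]
For $1\le p<j$, Lemma~\ref{lem:cont} reads $(j-p)(\beta+y-U_p+U_{p-1})\le U_p$. Equivalently,
\[
\frac{U_p}{j-p}\ge\frac{U_{p-1}}{j-p+1}+\frac{\beta+y}{j-p+1}.
\]
From now on let $p=\lfloor j/2\rfloor$, and suppose first that $\mu\ge3$. We sum these inequalities and compare the harmonic and arithmetic means to get
\[
U_p\ge(\beta+y)\frac{2p(j-p)}{2j-p+1}\ge(\beta+y)\frac{\mu-2}{3}.
\]
For the last step, the fraction equals $2p^2/(3p+1)\ge(2p-1)/3$ if $j=2p$, and it equals $2p/3$ if $j=2p+1$. Since $\beta+y\ge3\alpha+2y$ and $p\le(\mu-1)/2$, it follows that
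\begin{equation}\label{eq:U}
U_p-yp\ge\alpha(\mu-2)-y .
\end{equation}
If $\mu\le2$, then $p=0$ and \eqref{eq:U} is trivial.

The lower bounds in part 3) of Lemma~\ref{lem:real} are at most $h$, and they add up to $h(\ell+2-h)$. We replace them by \eqref{eq:slope} for $h\le k\le k_0$, and by the actual values $d_k$ for $k_0<k\le k_0+p$. This gives
\[
\dim A\ge h(\ell+2-h)+\frac{\beta(\beta+1)}2+U_p-yp .
\]
Since $(\beta+1)/2\ge\alpha+1$ and $\beta\ge2\alpha+\kappa+y+2$, we have
\[
\frac{\beta(\beta+1)}2\ge\alpha(2\alpha+\kappa+y+2)+y .
\]
Together with \eqref{eq:U}, this yields
\[
\dim A\ge h(\ell+2-h)+\alpha(h+2\alpha+\kappa)=n(\ell+2-n).
\]
\end{IEEEproof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:dim}}

We may assume that $F$ is algebraically closed. If $d_k\ge\min\{k+1,n,\ell+1-k\}$ for all $0\le k\le\ell$, then summing gives $\dim A\ge n(\ell+2-n)$. Otherwise Lemma~\ref{lem:real} applies, and the result follows from Theorem~\ref{thm:linear} or Theorem~\ref{thm:fast}.

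\subsection{Proof of Theorem~\ref{thm:main}}

Since $A$ is not central simple, $\bar F\otimes A$ is not simple. If it is semisimple, it has at least two factors, each of dimension at least $n^2$. If it has a nonzero radical $\mathfrak r$, then its semisimple quotient has dimension at least $n^2$, and so does the nonzero bimodule $\mathfrak r/\mathfrak r^2$. In both cases $\dim A\ge2n^2$.

The claimed bound is therefore at least $3n-2$. A generating set of length less than $3n-2$ satisfies it trivially, and any other satisfies it by Theorem~\ref{thm:dim}.

\subsection{Proof of Theorem~\ref{thm:exact}}

The algebra $M_n(C)$ has dimension $tn^2$ and minimal degree $n$, and its center is larger than $F$. Theorem~\ref{thm:main} gives the upper bound.

Let $z$ be an invertible generator of $C$. If $n=1$, the set $\{z\}$ has length $t-1$. For $n\ge2$, let $e_{ab}$ be the matrix units, and take
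\[
J=\sum_{a=1}^{n-1}e_{a,a+1},\qquad Y=ze_{n1}.
\]
We have $YJ^cY=0$ unless $c=n-1$. So the nonzero words containing $Y$ are
\[
J^{n-a}Y(J^{n-1}Y)^{r-1}J^{b-1}=z^re_{ab}\qquad(1\le a,b\le n,\ r\ge1),
\]
and this word has length $rn+b-a$. Since $z$ is invertible, its positive powers span $C$. Hence $J$ and $Y$ generate $M_n(C)$.

Consider the difference between the entries in positions $(1,n-1)$ and $(2,n)$. It is zero for every power of $J$. A word containing $Y$ that contributes to it has length $rn+n-2$. So for all words of length at most $(t+1)n-3$, the difference lies in the span of $z,\dots,z^{t-1}$. This is a proper subspace of $C$, and therefore $\ell(\{J,Y\})\ge(t+1)n-2$.

\section{Conclusion}

In this paper, we proved that $\ell(A)\le(\dim A)/n(A)+n(A)-2$ for every finite-dimensional algebra that is not central simple. The bound determines the length of $M_n(C)$ for every separable extension $C\ne F$, and of $M_n(F)^t$ for $2\le t<|F|$.

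The central simple case remains open. For $M_b(F)$, Theorem~\ref{thm:dim} with $n=\lceil b/\sqrt2\rceil$ gives $\ell<3b/\sqrt2$, which is \eqref{eq:vgsa} up to an additive constant. The count in Section~\ref{sec:bounded} only needs $\ell\ge2n-2$, and the stronger hypothesis $\ell\ge3n-2$ is needed only in Section~\ref{sec:fast}. Paz's conjecture would therefore follow from a version of Theorem~\ref{thm:fast} that is valid for $\ell\ge2n-1$.

\end{document}
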